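\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\heis}{\mathbb{H}}
\newcommand{\dis}{\mathsf{d}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\cork}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{\large HAUSDORFF DIMENSION AND FAILURE OF MITCHELL'S FORMULA ON SUB-LORENTZIAN MANIFOLDS}}
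\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lorentzian Hausdorff dimension of sub-Lorentzian manifolds. In the first Heisenberg group it is known to equal the homogeneous dimension, as Mitchell's formula would predict. We prove that this case is exceptional: on every strongly causal equiregular sub-Lorentzian manifold of rank at least three, the Lorentzian Hausdorff dimension is at most the topological dimension. The bound is sharp in every rank and dimension. On Carnot groups we identify the dimension with the volume exponent of thin causal diamonds. We compute it for every left-invariant metric on every Heisenberg group, where it depends on the metric and can be $4$ in any topological dimension, and we exhibit a Carnot group of dimension $9/2$. Finally, we show that on three-dimensional contact manifolds the four-dimensional Lorentzian Hausdorff measure is a universal multiple of the Popp measure.
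\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C50, 53C17, 28A78, 49K15

{\small\tableofcontents}

\section{Introduction}

Sub-Lorentzian geometry describes spacetimes in which observers may only move along a bracket-generating distribution. Beginning with the work of Grochowski \cite{Gro02,Gro06}, it has been studied mostly through the geodesics and reachable sets of particular models, see for instance \cite{GV11,SS23,Sac24}. The theory of Lorentzian length spaces \cite{KS18} has made it possible to ask metric questions as well. These have been taken up for the first Heisenberg group in \cite{BKW25,BRZ25}.

One of the first such questions concerns dimension. Let $\Delta$ be a bracket-generating distribution on an $n$-manifold $M$, and let $\Delta^j$ be the span of the brackets of length at most $j$. The distribution is \emph{equiregular} if each $\Delta^j$ has constant rank. Mitchell's theorem \cite{Mit85,Bel96} then says that every sub-Riemannian distance on $(M,\Delta)$ has Hausdorff dimension
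\[
Q:=\sum_{j\geq1}j\,(\dim\Delta^j-\dim\Delta^{j-1}).
\]
This \emph{homogeneous dimension} is larger than $n$ unless $\Delta=TM$.

McCann and S\"amann \cite{MS22} defined Lorentzian Hausdorff measures $\Hau^s_\tau$ and a dimension $\dim_\tau$, by covering with causal diamonds and measuring each diamond by the time separation $\tau$ of its vertices. On strongly causal Lorentzian manifolds they recover the dimension and the volume. Borza, Rigoni and Zoghlami \cite{BRZ25} proved that the first Heisenberg group $\heis^1$ has $\dim_\tau=4=Q$, that $\Hau^4_\tau$ is a Haar measure, and that diamonds obey an analogue of the Ball-Box theorem. To our knowledge, this is the only non-holonomic structure whose dimension has been computed. It suggests a Lorentzian version of Mitchell's theorem. Our main result is that, in rank at least three, the formula fails for \emph{every} non-holonomic structure.

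\begin{theorem}\label{thm:main}
Let $(M,\Delta,g)$ be a strongly causal equiregular sub-Lorentzian manifold of dimension $n$ and rank $k\geq3$. Then $\Hau^s_\tau(M)=0$ for every $s>n$, so that
\[
\dim_\tau(M)\leq n.
\]
In particular, $\dim_\tau(M)=Q$ if and only if $M$ is a Lorentzian manifold.
\end{theorem}

Diamonds with $\tau$ comparable to their diameter behave like sub-Riemannian balls, but they do not give efficient covers. We use instead diamonds of fixed diameter and time separation $\eta\to0$ that are concentrated along a null geodesic. If the geodesic is not degenerate, such a diamond contains a Euclidean box of size $1\times\eta\times\dots\times\eta\times\eta^2$, whatever the step of $\Delta$. Boosted diamonds were already used in \cite{MS22} to lower the dimension of null subspaces of Minkowski space; here they lower the dimension of the whole space.

The main point is to show that non-degenerate null geodesics pass through every point. The sub-Riemannian counterpart is the existence of ample geodesics \cite{Agr09,ABR18}, which is deduced from the regularity of the distance. Null geodesics are not controlled by that theorem, and in rank two they can all be degenerate. We give a direct proof, based on a conserved pencil of two-forms.

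On Carnot groups the dimension is determined exactly by the volumes of diamonds. We write $|\cdot|$ for the Haar measure, $e$ for the identity and $\dis$ for a left-invariant sub-Riemannian distance.

\begin{theorem}\label{thm:exponent}
For every sub-Lorentzian Carnot group $\G$,
\[
\dim_\tau(\G)=\sup\bigl\{s\geq0:\ \exists\,C\ \text{with}\ |J(e,q)|\leq C\,\tau(e,q)^s\ \text{whenever}\ \dis(e,q)\leq1\bigr\}.
\]
\end{theorem}

We use this to compute the dimension in several families. Consider the Heisenberg group $\heis^m$, of dimension $2m+1$, with any left-invariant Lorentzian metric $g$ on its contact distribution. Write the Lie bracket on the first layer as $g(A\,\cdot,\cdot)Z$, with $Z$ central. The operator $A$ has one pair of real eigenvalues and $m-1$ pairs $\pm i\alpha_j$ with $\alpha_j>0$. Let $\ell$ be the number of indices $j$ for which $\alpha_j$ is maximal.

\begin{theorem}\label{thm:examples}
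\leavevmode
\begin{enumerate}
\item[\normalfont(i)] For all $3\leq k\leq n$, there is a sub-Lorentzian Carnot group of rank $k$ and dimension $n$ with $\dim_\tau=n$.
\item[\normalfont(ii)] The product of the Engel group with $\R$, for which $n=5$ and $Q=8$, has a left-invariant sub-Lorentzian metric with $\dim_\tau=9/2$.
\item[\normalfont(iii)] For $m\geq2$, one has $\dim_\tau(\heis^m,g)=2m+2-2\ell$.
\end{enumerate}
\end{theorem}

Thus the single distribution of $\heis^m$ carries metrics of each dimension $4,6,\dots,2m$, and no formula in terms of the distribution alone can replace Mitchell's. The drop below $n$ in (ii) and (iii) comes from conjugate points along null geodesics. It parallels the way degenerate midpoint sets change the exponent of the sub-Riemannian heat kernel in \cite{BBN12}.

Our last result concerns rank two. It extends the dimension theorem of \cite{BRZ25} to curved spaces, in analogy with the sub-Riemannian result of \cite{ABB12}, and shows that it does not survive in dimension four.

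\begin{theorem}\label{thm:ranktwo}
Let $(M,\Delta,g)$ be a strongly causal sub-Lorentzian manifold of rank two and dimension $n$.
\begin{enumerate}
\item[\normalfont(i)] If $n=3$ and $\Delta$ is contact, then $\dim_\tau(M)=4$ and $\Hau^4_\tau=K^{-1}\vol$. Here $\vol$ is the Popp measure and $K$ is the supremum of $\vol(J(p,q))/\tau(p,q)^4$ in $\heis^1$.
\item[\normalfont(ii)] Suppose that near every $p$ there is a null frame $(X,Y)$ such that $X$ and the fields $\ad_X^jY$, $j\geq0$, span $T_pM$. Then $\dim_\tau(M)\leq2n-2$. This applies to every metric on an Engel distribution, where it gives $\dim_\tau(M)\leq6<7=Q$.
\end{enumerate}
\end{theorem}

In rank two $Q\geq3n-5$, so the bound in (ii) is smaller than $Q$ for $n\geq4$. These theorems decide Mitchell's formula for all equiregular structures of rank at least three and for all those of dimension at most four: among them, it holds precisely for Lorentzian manifolds and contact three-manifolds. We do not decide it in the remaining case, namely rank two and $n\geq5$ without the hypothesis of (ii).

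Section~\ref{sec:setting} fixes the setting and proves Theorem~\ref{thm:exponent}. Section~\ref{sec:upper} contains the proofs of Theorems~\ref{thm:main} and \ref{thm:ranktwo}(ii). The examples are computed in Section~\ref{sec:examples}, and contact three-manifolds are treated in Section~\ref{sec:contact}. Three lemmas on quadratic forms are deferred to the appendix.

\section{Sub-Lorentzian manifolds and their Hausdorff measures}\label{sec:setting}

\subsection{Causal structure}

A \emph{sub-Lorentzian manifold} is a smooth connected manifold $M$ with a smooth bracket-generating distribution $\Delta$ of rank $k\geq2$ and a smooth time-oriented Lorentzian metric $g$ on $\Delta$. A \emph{null frame} is a local frame $(X,Y,E_1,\dots,E_{k-2})$ of $\Delta$ such that, for $V=aX+bY+u\cdot E$,
\[
g(V,V)=-ab+|u|^2,
\]
and the closed future cone is $\{a,b\geq0,\ ab\geq|u|^2\}$. Null frames are preserved by the \emph{boosts} $(X,Y)\mapsto(\lambda X,Y/\lambda)$ and by the \emph{null rotations}
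\begin{equation}\label{eq:nullrot}
X\mapsto X+\bar u\cdot E+|\bar u|^2Y,\qquad E_i\mapsto E_i+2\bar u_iY,\qquad Y\mapsto Y,
\end{equation}
where $\lambda>0$ and $\bar u$ are smooth functions.

A locally Lipschitz curve is \emph{causal} if its velocity lies almost everywhere in the closed future cone, and its length is $\int\sqrt{ab-|u|^2}$. We write $p\leq q$ if a causal curve runs from $p$ to $q$, and then $\tau(p,q)$ is the supremum of the lengths of such curves. We set $J^+(p)=\{r:p\leq r\}$ and $J(p,q)=\{r:p\leq r\leq q\}$. The manifold is \emph{strongly causal} if every point has arbitrarily small open neighbourhoods $U$ that are \emph{causally convex}, meaning that $J(p,q)\subseteq U$ for all $p,q\in U$.

Near any point there is a smooth function $\mathsf t$ with $d\mathsf t(V)\geq a+b$ on the future cone. Hence causal curves in a small causally convex set have bounded sub-Riemannian length. It follows that small diamonds are compact, by Filippov's theorem, and that $\tau(p,q)\to0$ when $p$ and $q$ tend to a common point.

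\subsection{Lorentzian Hausdorff measures}

Let $\dis$ be a sub-Riemannian distance on $(M,\Delta)$.

\begin{definition}[\cite{MS22}]
For $s,\delta>0$ and $F\subseteq M$, let
\[
\Hau^s_{\tau,\delta}(F):=\inf\Bigl\{\sum_i\tau(p_i,q_i)^s:\ F\subseteq\bigcup_iJ(p_i,q_i),\ p_i\leq q_i,\ \diam J(p_i,q_i)\leq\delta\Bigr\}.
\]
Set $\Hau^s_\tau:=\sup_{\delta>0}\Hau^s_{\tau,\delta}$ and $\dim_\tau(M):=\inf\{s>0:\Hau^s_\tau(M)<\infty\}$.
\end{definition}

We omit the normalizing factor $\omega_s$ of \cite{MS22}. As observed there, the construction yields Borel measures without any semicontinuity of $\tau$. By uniform continuity on compact sets, any other distance inducing the manifold topology gives the same measures. So none of our results is an effect of the choice of $\dis$.

Throughout, $C$ and $c$ denote positive constants that may change from line to line, and $\asymp$ denotes equality up to such constants.

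\subsection{Carnot groups and the volume of diamonds}

A \emph{sub-Lorentzian Carnot group} $\G$ is a Carnot group with a left-invariant time-oriented Lorentzian metric on its first layer. The dilations $\delta_\lambda$ preserve $\leq$, multiply $\tau$ and $\dis$ by $\lambda$, and multiply the Haar measure by $\lambda^Q$. There is a homomorphism $\mathsf t:\G\to\R$ whose differential dominates the sub-Riemannian norm on the future cone. Thus $J(e,q)$ is compact and lies in the ball of radius $\mathsf t(q)$. The sets $\{\dis(e,\cdot)+|\mathsf t|<r\}$ are causally convex, so $\G$ is strongly causal.

Let $J=J(e,q)$ with $q$ in a bounded set, and let $V$ be a fixed future causal vector. Each line $x\exp(\R V)$ meets $J$ in a segment. If $V$ is unit timelike, this segment has parameter length at most $\tau(e,q)$. Fubini's theorem therefore gives
\begin{equation}\label{eq:fubini}
|J|\leq C\tau(e,q),\qquad |J\,\triangle\,J\exp(rV)|\leq Cr\quad(r>0).
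\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $D$ be the supremum in the statement. For $s<D$, any cover of a set $F$ by small diamonds satisfies $|F|\leq C\sum\tau(p_i,q_i)^s$. Hence $\Hau^s_\tau(\G)=\infty$.

Now let $s>s'>D$ and $\delta>0$. There are diamonds $J(e,q_i)$ with $\dis(e,q_i)\leq1$ and $|J(e,q_i)|>i\,\tau(e,q_i)^{s'}$. By \eqref{eq:fubini} their time separations are positive, and they tend to zero because the volumes are bounded. After a fixed dilation, we obtain diamonds $J=J(e,q)$ of diameter at most $\delta$, with $\tau=\tau(e,q)>0$ arbitrarily small and
\[
\tau^{s'}\leq v:=|J|\leq C\tau.
\]

We first show that half of $J$ stays away from its boundary. By Krener's theorem \cite{Kre74}, the reachable set of a bracket-generating family of vector fields has non-empty interior. So some finite product $a$ of exponentials of future causal vectors lies in the interior of $J^+(e)$. Put $a_r=\delta_r(a)$. There is $c>0$ such that $a_rh$ and $h^{-1}a_r$ belong to $J^+(e)$ for all $h\in B(e,cr)$. This means that $xa_r^{-1}\leq xh\leq xa_r$ for all $x\in\G$. Consequently,
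\[
J':=J\cap Ja_r\cap Ja_r^{-1}\qquad\text{satisfies}\qquad J'\,B(e,cr)\subseteq J.
\]
By \eqref{eq:fubini} and right invariance of the Haar measure, $|J'|\geq v-Cr$. We choose $r\asymp v$ so that $|J'|\geq v/2$.

We conclude with the random covering argument of Rogers \cite{Rog57}. Let $B$ be the unit ball and take a $cr$-net of $B$ with at most $Cv^{-Q}$ points. Choose $g_1,\dots,g_L$ independently and uniformly in a fixed ball containing $BJ^{-1}$. A given point of the net lies in $g_jJ'$ with probability at least $cv$. For a suitable $L\leq Cv^{-1}\log(1/v)$, we have $Cv^{-Q}(1-cv)^L<1$, so for some choice the sets $g_jJ'$ cover the net. The diamonds $g_jJ$ then cover $B$, and
\[
\Hau^s_{\tau,\delta}(B)\leq L\tau^s\leq C\tau^{s-s'}\log(1/\tau)\longrightarrow0.
\]
Since $\delta$ was arbitrary, $\Hau^s_\tau(B)=0$. By left invariance, $\Hau^s_\tau(\G)=0$.
\end{proof}

\section{The topological dimension as an upper bound}\label{sec:upper}

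\subsection{Covering by thin diamonds}

A null frame is \emph{adapted} to a smooth function $\varphi$ if
\[
X\varphi=E_1\varphi=\dots=E_{k-2}\varphi=0,\qquad Y\varphi=1.
\]
The level sets of $\varphi$ are then null hypersurfaces. Functions of this kind were used by Grochowski to describe reachable sets, see \cite{Gro06}.

\begin{definition}
A point $p$ is \emph{ample} if, near $p$, there is a null frame adapted to a function $\varphi$ such that $X$ and the fields $\ad_X^jE_i$, $j\geq0$, span $\ker d_p\varphi$.
\end{definition}

This spanning condition and that of Theorem~\ref{thm:ranktwo}(ii) are unaffected by boosts.

\begin{lemma}\label{lem:cover}
Let $M$ be strongly causal, $p\in M$ and $\delta>0$. Assume either that $p$ is ample and $d=n$, or that $k=2$, the hypothesis of Theorem~\ref{thm:ranktwo}(ii) holds at $p$, and $d=2n-2$. Then there are a neighbourhood $W$ of $p$ and $C>0$ such that, for all small $\eta>0$, the set $W$ is covered by at most $C\eta^{-d}$ diamonds of diameter at most $\delta$ and time separation at most $C\eta$.
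\end{lemma}

\begin{proof}
In rank two, take a first integral $\varphi$ of $X$ with $Y\varphi>0$ and boost the frame so that it is adapted. In both cases, choose coordinates $(t,y,\varphi)\in\R\times\R^{n-2}\times\R$ centred at $p$ in which $X=\partial_t$. Let $U$ be a small causally convex neighbourhood of $p$ with $\diam U\leq\delta$. Along a causal curve from $p'$ to $q'$ in $U$, we have $\int a\leq C$ and $\int b=\varphi(q')-\varphi(p')$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:calibration}
\tau(p',q')\leq C\sqrt{\varphi(q')-\varphi(p')}.
\end{equation}
Fix $T>0$ such that $(t,0,0)\in U$ for $|t|\leq T$.

Suppose first that $p$ is ample. Consider the time-$T$ endpoint of $\dot\gamma=aX+u\cdot E$, $\gamma(0)=p$, as a function of the controls. The flow of $X$ is a translation, so the image of the differential at $(a,u)=(1,0)$ is spanned by $\partial_t$ and the vectors $E_i(t,0,0)$, $0\leq t\leq T$. It contains their derivatives $\ad_X^jE_i(p)$, and is therefore the hyperplane $\{d\varphi=0\}$. Choose smooth variations $(a^j,u^j)$, $1\leq j\leq n-1$, whose images form a basis of it. For $\zeta\in\R^{n-1}$ and a constant $b$, let $\Phi(r,\zeta,b)$ be the time-$T$ endpoint of
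\[
\dot\gamma=\Bigl(1+\sum_j\zeta_ja^j\Bigr)X+bY+\sum_j\zeta_j\,u^j\cdot E,\qquad\gamma(0)=r.
\]
Then $\Phi(r,0,0)=r+(T,0,0)$ and $\varphi(\Phi)=\varphi(r)+bT$. By the implicit function theorem, for $r$ near $p$ and $(y',\varphi')$ small,
\[
r+(T,y',\varphi')=\Phi(r,\zeta,\varphi'/T)\qquad\text{for some }\zeta\text{ with }|\zeta|\leq C(|y'|+|\varphi'|).
\]
The corresponding curve is causal as soon as $b\geq C|\zeta|^2$. The same argument applies backwards in time. So there is $\Lambda>0$ such that, for $r$ near $p$ and $\eta$ small,
\[
r-(T,y',\varphi')\leq r\leq r+(T,y',\varphi')\qquad\text{if }|y'|\leq\eta\text{ and }\Lambda\eta^2\leq\varphi'\leq\eta.
\]
Fix a small $\rho>0$ and let $|y_0|,|\varphi_0|\leq\rho$. Every point $(t,y,\varphi)$ of the box
\[
|t|\leq\rho,\qquad|y-y_0|\leq\eta,\qquad|\varphi-\varphi_0|\leq\eta^2
\]
satisfies $p'\leq(-\rho,y,\varphi)\leq(t,y,\varphi)\leq(\rho,y,\varphi)\leq q'$, where
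\[
p'=\bigl(-\rho-T,\,y_0,\,\varphi_0-(\Lambda+1)\eta^2\bigr),\qquad q'=\bigl(\rho+T,\,y_0,\,\varphi_0+(\Lambda+1)\eta^2\bigr).
\]
These vertices lie in $U$, and $\tau(p',q')\leq C\eta$ by \eqref{eq:calibration}. The set $W=\{|t|,|y|,|\varphi|<\rho\}$ is covered by $C\eta^{-(n-2)}\eta^{-2}$ such boxes.

In rank two, the endpoint map of $\dot\gamma=aX+bY$ has surjective differential at $(a,b)=(1,0)$, for the same reason. Choose $n$ smooth variations whose images form a basis, and let $\Phi(r,\zeta,b_0)$ be the endpoint for the controls $a=1+\sum\zeta_ja^j$ and $b=b_0+\sum\zeta_jb^j$. Put $r_0=(\rho,y_0,\varphi_0)$ and $q'=\Phi(r_0,0,\Lambda\eta^2)$. If $|r-r_0|\leq2\eta^2$, then $q'=\Phi(r,\zeta,\Lambda\eta^2)$ with $|\zeta|\leq C\eta^2$. Here $C$ is independent of $\Lambda$ as long as $\Lambda\eta^2$ is small. For a large fixed $\Lambda$ the controls are non-negative, so $r\leq q'$. Define $p'$ in the same way backwards in time. Then $J(p',q')$ contains the box $\{|t|\leq\rho,\ |y-y_0|\leq\eta^2,\ |\varphi-\varphi_0|\leq\eta^2\}$, and $\varphi(q')-\varphi(p')=2\Lambda T\eta^2$. We conclude as before, with $C\eta^{-2(n-1)}$ boxes.
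\end{proof}

\subsection{Null extremals of corank one}\label{sec:corank}

Let $\G$ be a sub-Lorentzian Carnot group of rank $k\geq3$, with a left-invariant null frame. Complete the frame to a graded basis and use exponential coordinates $(t,x)\in\R\times\R^{n-1}$, where $t$ is the coordinate along $X$. Then
\[
X=\partial_t+f_0,\qquad E_i=f_i,\qquad Y=f_\infty,
\]
where $f_0,f_i,f_\infty$ are polynomial vector fields tangent to the slices $\{t=\mathrm{const}\}$. Null curves parametrized by $t$ are the trajectories of
\begin{equation}\label{eq:control}
\dot x=f(t,x,u):=f_0+\sum_iu_if_i+|u|^2f_\infty.
\end{equation}
The vectors $v_i:=\partial_{u_i}f=f_i+2u_if_\infty$ are linearly independent. For a covector $\xi$ on a slice, put $\nu(\xi):=-\xi\cdot f_\infty$. On the set $\{\nu(\xi)>0\}$, define
\[
H(t,x,\xi):=\max_u\,\xi\cdot f(t,x,u)=\xi\cdot f_0+\frac{\sum_i(\xi\cdot f_i)^2}{4\nu(\xi)}.
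\]
This function is analytic, and convex in $\xi$. The maximizer $u=u(t,x,\xi)$ is characterized by $\xi\cdot v_i=0$ for all $i$. An \emph{extremal} is a solution $(x(t),\xi(t))$ of Hamilton's equations for $H$, which read $\dot x=f$, $\dot\xi=-\xi\,\partial_xf$.

A \emph{lift} of an extremal is a curve of covectors $\mu(t)$ along it such that
\[
\dot\mu=-\mu\,\partial_xf,\qquad\mu\cdot v_i=0\quad\text{for all }i\text{ and }t.
\]
The lifts form a vector space containing $\xi$, whose dimension is the \emph{corank} of the extremal. By analyticity, it does not depend on the time interval. If $(\hat x,\hat u)$ solves the linearization of \eqref{eq:control} and $\mu$ is a lift, then
\begin{equation}\label{eq:conserved}
\frac{d}{dt}(\mu\cdot\hat x)=\sum_i(\mu\cdot v_i)\,\hat u_i=0.
\end{equation}

\begin{proposition}\label{prop:corank}
There is an extremal of corank one passing through the identity.
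\end{proposition}

\begin{proof}
Let $\cork$ be the least corank of an extremal. Left translations preserve the frame and permute the slices, so $\cork$ is attained by an extremal with $x(0)=0$. Let $P$ be a small ball of initial data around $(x(0),\xi(0))$, and let $T>0$ be small.

The initial values of the lifts form the kernel of the matrix $\int_0^T\sum_i(\Theta^{-1}v_i)(\Theta^{-1}v_i)^{\mathsf T}dt$, where $\Theta$ is the fundamental matrix of $\partial_xf$. This matrix depends smoothly on the initial datum. By minimality of $\cork$, its kernel has dimension $\cork$ on all of $P$. So the lifts form a smooth vector bundle over $P$.

\emph{Step 1: for every lift $\mu$ of an extremal in $P$, the ratio $\nu(\mu(t))/\nu(\xi(t))$ is constant.} Extend $\mu$ to a smooth section over $P$. By \eqref{eq:conserved}, the one-forms
\[
\alpha=\xi(t)\cdot dx(t),\qquad\beta=\mu(t)\cdot dx(t)
\]
on $P$ do not depend on $t$. Since $d\alpha$ is symplectic, at a given point of $P$ the set
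\[
S=\{r\in\R:\ d\beta-r\,d\alpha\text{ is degenerate}\}
\]
is finite, and it is independent of $t$.

Fix $t$, use $(x,\xi)=(x(t),\xi(t))$ as coordinates on $P$, and put $L=\partial\mu(t)/\partial\xi$. The form $d\beta-r\,d\alpha$ has no $d\xi\wedge d\xi$ terms, and its mixed block is $L-r\,\mathrm{Id}$. Hence $S$ is the set of real eigenvalues of $L$. Now differentiate the identities $\mu\cdot v_1=0$ and $\xi\cdot v_1=0$ in an arbitrary direction $\hat\xi$, keeping $x$ fixed. We obtain
\[
(L\hat\xi)\cdot v_1=2\nu(\mu)\,\hat u_1,\qquad\hat\xi\cdot v_1=2\nu(\xi)\,\hat u_1.
\]
Thus $v_1$ is an eigenvector of $L^{\mathsf T}$ with eigenvalue $\nu(\mu)/\nu(\xi)$. This is where we need $k\geq3$, since otherwise there is no vector $v_1$. The ratio is continuous in $t$ and takes values in the finite set $S$, so it is constant.

\emph{Step 2: for $0<t\leq T$, the image of $\partial x(t)/\partial\xi(0)$ is the annihilator of the lifts at time $t$.} By \eqref{eq:conserved}, the image is contained in this annihilator. It suffices to show that the kernel has dimension at most $\cork$. Let $(\hat x,\hat\xi)$ solve the linearized Hamiltonian system with $\hat x(0)=\hat x(t)=0$. Integrating the derivative of $\hat\xi\cdot\hat x$ gives
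\[
I:=\int_0^tH_{\xi\xi}(\hat\xi,\hat\xi)=\int_0^tH_{xx}(\hat x,\hat x)\leq CT\sup|\hat x|^2.
\]
On the other hand, $\dot{\hat x}=H_{\xi x}\hat x+H_{\xi\xi}\hat\xi$ and $H_{\xi\xi}\geq0$. Gronwall's lemma yields
\[
\sup|\hat x|^2\leq CT\int_0^t|H_{\xi\xi}\hat\xi|^2\leq CT\,I.
\]
For small $T$ this forces $\hat x\equiv0$. Then $\sum_iv_i\hat u_i=0$, so $\hat u\equiv0$. It follows that $\dot{\hat\xi}=-\hat\xi\,\partial_xf$ and $\hat\xi\cdot v_i=0$. Hence $\hat\xi$ is a lift, as required.

\emph{Step 3: conclusion.} The curve $\exp(\sigma Y)$ lies in the slice $\{t=0\}$. Let $\Psi(t,\sigma,\xi_0)=(t,x(t))$, where $x(t)$ comes from the extremal with initial datum $(\exp(\sigma Y),\xi_0)\in P$ and $0<t<T$. We compute the annihilator of the image of $d\Psi$.

By Step 2, a covector annihilates the $\xi_0$-derivatives if and only if its restriction to the slice is the value of a lift $\mu$. By \eqref{eq:conserved}, it then annihilates $\partial_\sigma\Psi$ if and only if $\nu(\mu(0))=0$. Annihilating $\partial_t\Psi=\partial_t+f$ determines its remaining component. As $\nu(\xi)\neq0$, the annihilator has dimension $\cork-1$, so $\Psi$ has constant rank $n-\cork+1$.

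By Step 1, $\nu(\mu(0))=0$ implies $\nu(\mu(t))=0$. So the covectors of the annihilator vanish on $f_\infty$, on the $v_i$ and on $\partial_t+f$, and these vectors span $\Delta$. By the rank theorem, $\Psi$ locally parametrizes a submanifold of dimension $n-\cork+1$ whose tangent spaces all contain $\Delta$. Since $\Delta$ is bracket-generating, this submanifold is open, and $\cork=1$.
\end{proof}

\subsection{From the tangent group to the manifold}

\begin{proposition}\label{prop:ample}
Every point of an equiregular sub-Lorentzian manifold of rank at least three is ample.
\end{proposition}

\begin{proof}
Take a null frame near $p$. We use the nilpotent approximation \cite{Bel96}, see also \cite[Chapter 10]{ABB20}. In privileged coordinates at $p$, with dilations $\delta_\eps$, the fields $X^\eps=\eps(\delta_{1/\eps})_*X$, $Y^\eps$, $E_i^\eps$ extend smoothly to $\eps=0$. By equiregularity, the limits are a left-invariant basis of the first layer of a Carnot group structure on $\R^n$. We declare them to be a null frame, and pass to the coordinates $(t,x)$ of Section~\ref{sec:corank} by a diffeomorphism independent of $\eps$. For $\eps>0$, the rescaled structure is a copy of a neighbourhood of $p$, with $g$ multiplied by a constant. So it suffices to prove that the origin is ample for some $\eps>0$.

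Let $\xi_0$ be the initial covector of the extremal given by Proposition~\ref{prop:corank}. Consider the Cauchy problem
\[
4(X^\eps\varphi)(Y^\eps\varphi)=\sum_i(E_i^\eps\varphi)^2,\qquad\varphi(0,x)=-\xi_0\cdot x.
\]
For $\eps=0$, this is the Hamilton--Jacobi equation $\partial_t\varphi=H(t,x,-\partial_x\varphi)$. The problem is non-characteristic because $\nu(\xi_0)>0$. The method of characteristics gives a solution $\varphi^\eps$ that is smooth in $(\eps,t,x)$ near the origin, is analytic for $\eps=0$, and satisfies $Y^\eps\varphi^\eps>0$.

Apply \eqref{eq:nullrot} with $\bar u_i=-E_i^\eps\varphi^\eps/(2Y^\eps\varphi^\eps)$, and call the new fields $\bar X^\eps$ and $\bar E_i^\eps$. They annihilate $\varphi^\eps$, so the new frame is adapted after a boost. The spanning condition involves finitely many brackets and is open in $\eps$. It remains to verify it for $\eps=0$.

In that case $\bar X=\partial_t+f(t,x,\bar u)$ and $\bar E_i=v_i$, and the integral curve of $\bar X$ through the origin is our extremal. The fields $\ad_{\bar X}^j\bar E_i$ are tangent to the slices and annihilate $\varphi$. Suppose that a covector $\mu_0$ on the initial slice vanishes on all of them at the origin. Transport it by the flow of $\bar X$, so that
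\[
\dot\mu=-\mu\,\partial_xf-\sum_i(\mu\cdot v_i)\,\partial_x\bar u_i.
\]
The analytic functions $\mu\cdot v_i$ vanish to infinite order at $t=0$, hence identically. Thus $\mu$ is a lift, and $\mu_0$ is a multiple of $\xi_0$. So the fields $\ad_{\bar X}^j\bar E_i$ span a space of dimension $n-2$ at the origin. Together with $\bar X$, they span $\ker d\varphi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:ranktwo}(ii)]
Let $d=n$ and $d=2n-2$, respectively, and fix $s>d$ and $\delta>0$. By Proposition~\ref{prop:ample} and Lemma~\ref{lem:cover}, every point has a neighbourhood $W$ with $\Hau^s_{\tau,\delta}(W)\leq C\eta^{s-d}$ for all small $\eta$. Hence $\Hau^s_{\tau,\delta}(W)=0$. Countably many of these neighbourhoods cover $M$, and $\delta$ was arbitrary, so $\Hau^s_\tau(M)=0$.

If $\Delta\neq TM$, then $n<Q$. If $\Delta=TM$, then $\dim_\tau(M)=n=Q$ by \cite[Theorem 4.8]{MS22}. Finally, on an Engel manifold at least one of $[X,[X,Y]]$ and $[Y,[Y,X]]$ is transverse to $\Delta^2$ at each point. So the hypothesis of Theorem~\ref{thm:ranktwo}(ii) holds, possibly after exchanging $X$ and $Y$.
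\end{proof}

\begin{remark}
On a Carnot group, $\Hau^s_\tau$ is homogeneous of degree $s$ under dilations, so it can only be a Haar measure when $s=Q$. By Theorem~\ref{thm:main}, on a non-abelian Carnot group of rank at least three, none of the Lorentzian Hausdorff measures is a Haar measure.
\end{remark}

\section{Exact dimensions of Carnot groups}\label{sec:examples}

\subsection{Causal curves as graphs}

Each group in this section has global coordinates $(x,y,w,z)$ centred at $e$, with $w\in\R^{k-2}$, in which the Haar measure is the Lebesgue measure and
\[
g=-dx\,dy+|dw|^2\quad\text{on }\Delta.
\]
The horizontal lift of $\partial_y$ is a null field $Y$. For $w\in H^1([0,1])$, we write $\En(w)=\int_0^1|w'|^2$.

\begin{lemma}\label{lem:graphs}
Up to reparametrization, causal curves from $e$ to the hyperplane $\{x=1\}$ correspond to pairs $(w,\sigma)$, where $w\in H^1([0,1])$, $w(0)=0$, and $\sigma$ is a finite non-negative measure on $[0,1]$. The correspondence is given by
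\[
dy=|w'|^2\,dx+d\sigma,
\]
and the atoms of $\sigma$ are segments of $Y$. The length of the curve is at most $\sigma([0,1])^{1/2}$, with equality if $\sigma$ is a multiple of $dx$.
\end{lemma}

\begin{proof}
On any arc of a causal curve, the increments satisfy $|\Delta w|^2\leq\Delta x\,\Delta y$ by the Cauchy--Schwarz inequality. Summing over partitions shows that $w$ is an $H^1$ function of $x$ and that $\int|w'|^2dx\leq\Delta y$ on every arc. Conversely, a pair $(w,\sigma)$ parametrized by $x+y$ is a Lipschitz curve satisfying the same inequality on increments, so its horizontal lift is causal. The length is $\int_{\{\dot x>0\}}\dot x^{1/2}(\dot y-|\dot w|^2/\dot x)^{1/2}$, and the bound follows from Cauchy--Schwarz.
\end{proof}

We shall compute the volume of a diamond by fixing $x$ and projecting the slice along $Y$. An integral curve of $Y$ meets the diamond in a segment, and this segment is part of a causal curve between the vertices. Its length is therefore at most the largest mass of $\sigma$ among such curves.

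\subsection{Sharpness and a non-integer dimension}

We consider two structures with $Y=\partial_y$ and $E_i=\partial_{w_i}$. The first has rank $k\geq3$, dimension $n$, and
\begin{equation}\label{eq:linear}
X=\partial_x+w_1\partial_{z_1}+z_1\partial_{z_2}+\dots+z_{n-k-1}\partial_{z_{n-k}},
\end{equation}
with $X=\partial_x$ if $n=k$. The second has rank three, dimension five, and
\begin{equation}\label{eq:engel}
X=\partial_x+w\,\partial_{z_1}+w^2\partial_{z_2}.
\end{equation}
Both are Carnot groups. In the second, $X$ and $E_1$ generate the Engel algebra and $Y$ is central.

Let $e\leq q$ with $\dis(e,q)\leq1$. If $x(q)=0$, the diamond has volume zero. Otherwise, the boost $(x,y)\mapsto(\lambda x,y/\lambda)$ with $\lambda=1/x(q)\geq c$ extends to a symmetry of the structure that multiplies each $z_j$ by a positive power of $\lambda$. Its Jacobian is bounded below. So, to bound $|J(e,q)|$ from above, we may assume that $x(q)=1$ and $y(q)\leq C$.

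In both groups, $z$ is determined by $w$. Call $w$ \emph{admissible} if it leads to the $(w,z)$-coordinates of $q$. Let $w_*$ minimize $\En$ among admissible functions; it exists because the constraints are weakly continuous. Put $\eps=\eta^2=y(q)-\En(w_*)$. The curves from $e$ to $q$ are the pairs with $w$ admissible and
\[
\En(w)-\En(w_*)+\sigma([0,1])=\eps.
\]
Hence $\tau(e,q)=\eta$. Define
\[
S_x(\eps)=\{(w(x),z(x)):\ w\text{ admissible},\ \En(w)\leq\En(w_*)+\eps\}\subseteq\R^{n-2}.
\]
Placing all of $\sigma$ at the point $x$ for the lower bound, we get
\begin{equation}\label{eq:slices}
\frac\eps2\int_0^1|S_x(\eps/2)|\,dx\leq|J(e,q)|\leq\eps\int_0^1|S_x(\eps)|\,dx.
\end{equation}
The map $w\mapsto(w(x),z(x))$ is Lipschitz on bounded subsets of $H^1$, uniformly in $x$.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
For \eqref{eq:linear}, the admissible functions form an affine space, so $\En(w)-\En(w_*)=\En(w-w_*)$. Thus $S_x(\eps)$ lies in a ball of radius $C\eta$, and $|J(e,q)|\leq C\eta^n$. Theorem~\ref{thm:exponent} gives $\dim_\tau\geq n$, and Theorem~\ref{thm:main} gives equality.
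\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
For \eqref{eq:engel}, the admissible functions are the $w=w_*+v$ with
\[
v\in\mathcal V:=\Bigl\{v\in H^1_0:\int_0^1v=0\Bigr\},\qquad\int_0^1w^2=\int_0^1w_*^2.
\]
Put $P_\theta(v)=\En(v)-\theta\int v^2$ and $\psi(x)=\sin2\pi x$. Expanding in Fourier series, we see that $P_{4\pi^2}$ is non-negative on $\mathcal V$, has kernel $\R\psi$, and satisfies $P_{4\pi^2}(v)\geq c\dist(v,\R\psi)^2$ in the $H^1$ norm.

\emph{Upper bound on volumes.} If $w_*=0$, no other function is admissible and the volume vanishes. Otherwise $w_*$ is not constant, so $v\mapsto\int w_*v$ is non-zero on $\mathcal V$. There is then a Lagrange multiplier $\theta$, with $\int w_*'v'=\theta\int w_*v$ for all $v\in\mathcal V$. For admissible $w$, this gives
\begin{equation}\label{eq:excess}
\En(w)-\En(w_*)=P_\theta(w-w_*).
\end{equation}
If $v\in\mathcal V$ and $\int w_*v\neq0$, then $w_*+\lambda v$ is admissible for some $\lambda\neq0$, so $P_\theta(v)\geq0$. By density $P_\theta\geq0$ on $\mathcal V$, which means that $\theta\leq4\pi^2$.

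The functions that define $S_x(\eps)$ therefore satisfy $\dist(w-w_*,\R\psi)\leq C\eta$. By Lemma~\ref{lem:shell}, applied to $R(w)=\int w^2$, they are covered by $C\eta^{-1/2}$ balls of radius $C\eta$. So $|S_x(\eps)|\leq C\eta^{5/2}$, and $|J(e,q)|\leq C\eta^{9/2}$.

\emph{Lower bound on volumes.} Take $w_*=1-\cos2\pi x$. It satisfies the multiplier equation with $\theta=4\pi^2$, so by \eqref{eq:excess} it is a minimizer for its own constraints. Let $q_\eps$ be the endpoint of $(w_*,\eps\,dx)$.

Fix $x\in(0,1)$. The five functionals
\[
v(x),\qquad\int_0^xv,\qquad\int_0^xw_*v,\qquad\int_0^1v,\qquad\int_0^1w_*v
\]
are linearly independent on $H^1_0$, because $w_*$ is non-constant on both $(0,x)$ and $(x,1)$. So $w\mapsto(w(x),z(x))$ is a submersion at $w_*$ on the manifold of admissible functions. The function $\psi$ is tangent to this manifold, and its image is non-zero since $\int_0^x\psi>0$. Choose tangent vectors $v_1,v_2$ whose images complete it to a basis of $\R^3$, and choose $v_0\in\mathcal V$ with $\int w_*v_0\neq0$. By the implicit function theorem,
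\[
w=w_*+\kappa\psi+\zeta_1v_1+\zeta_2v_2+\zeta_0v_0
\]
is admissible for a smooth function $\zeta_0(\kappa,\zeta_1,\zeta_2)=O(\kappa^2+\zeta_1^2+\zeta_2^2)$. If $|\kappa|\leq c\eta^{1/2}$ and $|\zeta_1|,|\zeta_2|\leq c\eta$, then \eqref{eq:excess} is at most $\eps/2$, because $\psi$ lies in the kernel of $P_{4\pi^2}$. The map $(\kappa,\zeta_1,\zeta_2)\mapsto(w(x),z(x))$ is a local diffeomorphism. Hence
\[
\liminf_{\eta\to0}\eta^{-5/2}|S_x(\eps/2)|>0\qquad\text{for every }x\in(0,1).
\]
By \eqref{eq:slices} and Fatou's lemma, $|J(e,q_\eps)|\geq c\eta^{9/2}$ for small $\eta$. The points $q_\eps$ stay bounded, so a fixed dilation brings them into the unit ball, and Theorem~\ref{thm:exponent} gives $\dim_\tau=9/2$.
\end{proof}

\subsection{Heisenberg groups}\label{sec:heis}

Let $m\geq2$. The operator $A$ of the introduction is $g$-skew and invertible. By the normal form of elements of $\mathfrak{so}(1,2m-1)$, the first layer is the orthogonal sum of an invariant Minkowski plane and $m-1$ invariant spacelike planes. We can therefore take $w\in\C^{m-1}$ and write the horizontality condition as
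\[
dz=x\,dy-\sum_j\beta_j\operatorname{Im}(\bar w_j\,dw_j),
\]
where the $\beta_j>0$ are proportional to the $\alpha_j$. Here $Y=\partial_y+x\partial_z$. Put
\[
\Omega_x(w)=\sum_j\beta_j\int_0^x\operatorname{Im}(\bar w_jw_j'),\qquad R(w)=\int_0^1(x-\tfrac12)|w'|^2\,dx-\Omega_1(w).
\]
Let $q=(1,y_1,w_1,z_1)$ and $r_1=z_1-y_1/2$. A pair $(w,\sigma)$ joins $e$ to $q$ if and only if
\begin{equation}\label{eq:constraints}
w(1)=w_1,\qquad\En(w)+\sigma([0,1])=y_1,\qquad R(w)+\int(x-\tfrac12)\,d\sigma=r_1.
\end{equation}
Define
\[
P_\theta=\En+\theta R,\qquad\rho_\theta(x)=1+\theta(x-\tfrac12),\qquad\theta_*=2\tanh\Bigl(\frac{\pi}{\max_j\beta_j}\Bigr)<2.
\]
For $|\theta|\leq\theta_*$ we have $\rho_\theta\asymp1$ on $[0,1]$. By Lemma~\ref{lem:fourier}, the forms $P_{\pm\theta_*}$ are non-negative on $H^1_0$, with kernels $\Nn_\pm$ of real dimension $2\ell$, and
\begin{equation}\label{eq:gap}
P_\theta(v)\geq c\dist(v,\Nn_\pm)^2\qquad\text{for }v\in H^1_0\text{ and }0\leq\pm\theta\leq\theta_*.
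\end{equation}
By Lemma~\ref{lem:multiplier}, there are $\theta\in[-\theta_*,\theta_*]$ and a critical point $w_*$ of $P_\theta$, with boundary values $0$ and $w_1$, such that $R(w_*)=r_1$. Add $\theta$ times the third equation of \eqref{eq:constraints} to the second. We find that every causal curve from $e$ to $q$ satisfies
\begin{equation}\label{eq:key}
P_\theta(w-w_*)+\int\rho_\theta\,d\sigma=\eps,\qquad\text{where }\eps=\eta^2:=y_1-\En(w_*).
\end{equation}
In particular, if $e\leq q$, then $\eps\geq0$ and $\sigma([0,1])\leq C\eps$. The pair $(w_*,\eps\,dx)$ satisfies \eqref{eq:constraints}. So Lemma~\ref{lem:graphs} gives $\tau(e,q)\asymp\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
Put $d=2m+2-2\ell$.

\emph{Upper bound on volumes.} Let $e\leq q$ with $\dis(e,q)\leq1$. We may assume that $x(q),y(q)>0$, since otherwise the volume vanishes. Boosts in $(x,y)$ preserve both $\tau$ and the volume. Dilating by $(x(q)y(q))^{-1/2}\geq c$ decreases $|J|/\tau^d$ at most by a constant factor, because $d\leq Q$. So we may assume that $x(q)=y(q)=1$.

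By \eqref{eq:constraints}, \eqref{eq:gap} and \eqref{eq:key}, every causal curve from $e$ to $q$ satisfies
\[
\En(w)\leq1,\qquad\dist(w-w_*,\Nn_\pm)\leq C\eta,\qquad|R(w)-R(w_*)|\leq C\eta^2,
\]
where the sign is that of $\theta$. On $\Nn_\pm$, the form $R=\mp\En/\theta_*$ is definite. By Lemma~\ref{lem:shell}, these functions $w$ are covered by $C\eta^{1-2\ell}$ balls of radius $C\eta$.

Since $\sigma([0,1])\leq C\eta^2$, the point of the curve with first coordinate $x$ is a Lipschitz function of $w$, up to an error $O(\eta^2)$. Each slice of the diamond is thus covered by $C\eta^{1-2\ell}$ Euclidean balls of radius $C\eta$ in $\R^{2m}$. Its projection along $Y$ has measure at most $C\eta^{1-2\ell}\eta^{2m-1}$, and its $Y$-segments have length at most $C\eta^2$. Hence $|J(e,q)|\leq C\eta^d$.

\emph{Lower bound on volumes.} Take $w_*\in\Nn_+$ with $\En(w_*)=1$, and let $q_\eps$ be the endpoint of $(w_*,\eps\,dx)$. Then \eqref{eq:key} holds with $\theta=\theta_*$, so $\tau(e,q_\eps)\asymp\eta$. Let
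\[
\mathcal M=\{w\in H^1_0:R(w)=R(w_*)\},\qquad\Sigma=\mathcal M\cap\Nn_+.
\]
The set $\Sigma$ is a sphere of dimension $2\ell-1$, and $\En=1+P_{\theta_*}$ on $\mathcal M$.

Fix $x\in(0,\frac12)$. If $w\in\mathcal M$ is within distance $c\eta$ of $\Sigma$, then $P_{\theta_*}(w)\leq\eps/2$. Let $\sigma$ consist of two equal atoms at $x$ and $1-x$, of total mass $\eps-P_{\theta_*}(w)$. The pair $(w,\sigma)$ joins $e$ to $q_\eps$. So the slice of $J(e,q_\eps)$ at $x$ contains a $Y$-segment of length $\eps/4$. Along this segment the coordinates $(w,z-xy)\in\R^{2m-1}$ are constant, equal to
\[
\Pi(w)=\bigl(w(x),Z(w)\bigr),\qquad Z(w)=\int_0^x(s-x)|w'(s)|^2\,ds-\Omega_x(w).
\]

The restriction of $\Pi$ to $\Sigma$ is an immersion, because non-zero elements of $\Nn_+$ do not vanish at $x$. We claim that $\Pi|_{\mathcal M}$ is a submersion at $w_*$. Suppose that
\[
\lambda_1\,dR(v)+\lambda_2\,dZ(v)+\langle\lambda_3,v(x)\rangle=0\qquad\text{for all }v\in H^1_0,
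\]
with the differentials taken at $w_*$. We have $dR=-d\En/\theta_*$. Moreover, $d\En$ does not vanish on the functions supported in any given interval, since $w_*$ moves along a circle and is nowhere affine. Testing with $v$ supported in $(x,1)$ gives $\lambda_1=0$. For $v$ supported in $(0,x)$,
\[
dZ(v)=dR(v)-(x-\tfrac12)\,d\En(v)=-\frac{\rho_{\theta_*}(x)}{\theta_*}\,d\En(v).
\]
So $\lambda_2=0$, and then $\lambda_3=0$. This proves the claim.

Near $w_*$, we can now choose a $(2m-1)$-dimensional submanifold of $\mathcal M$ that contains $\Sigma$ and on which $\Pi$ is a diffeomorphism. The image of the $c\eta$-neighbourhood of $\Sigma$ has measure at least $c_x\eta^{2m-2\ell}$ for small $\eta$, with $c_x>0$. By Fatou's lemma in $x$, we get $|J(e,q_\eps)|\geq c\eta^d$. Theorem~\ref{thm:exponent} concludes the proof.
\end{proof}

\section{Three-dimensional contact manifolds}\label{sec:contact}

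We normalize the Popp measure by $|\vol(X,Y,[X,Y])|=1$ for a null frame. A different normalization rescales $\vol$ and $K$ by the same factor. From \cite{BRZ25} we use three facts about $\heis^1$: the constant $K$ is finite, $\tau$ is continuous, and the maximizers between chronologically related points project to timelike lines or hyperbolae.

\subsection{Normalized diamonds}

Let $x,z$ be independent local first integrals of $Y$. After a boost we may assume that $Xx=1$. Put $v=Xz$. The contact condition gives $Yv\neq0$. Changing the sign of $z$ if necessary, we obtain coordinates in which
\[
X=\partial_x+v\,\partial_z+f(x,z,v)\,\partial_v,\qquad Y=h\,\partial_v,\qquad\vol=h^{-2}\,dx\,dz\,dv,
\]
with $h>0$. The function $h$ does not affect the causal relation. For diamonds shrinking to a point, it changes $\vol(J)/\tau^4$ by a factor tending to one. So we compute these ratios with $h=1$. As in Lemma~\ref{lem:graphs}, causal curves are then the solutions of
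\begin{equation}\label{eq:ode}
z''=f(x,z,z')+\sigma,\qquad\sigma\geq0\text{ a measure},
\end{equation}
with $v=z'$. Their length is the integral of the square root of the density of the absolutely continuous part of $\sigma$. The flat case $f=0$ is $\heis^1$.

Extend $f$ to a globally Lipschitz smooth function, and consider a small diamond $J(p,q)$. We translate $x$ and subtract from $(z,v)$ the solution of \eqref{eq:ode} through $p$ with $\sigma=0$. This preserves the volume and the form of the equation, and achieves $p=0$ and $f(x,0,0)=0$. If $f$ is $\kappa$-Lipschitz in $(z,v)$ and $M(x)=\sigma([0,x])$, Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
|v(x)-M(x)|\leq C\kappa\,x\,M(x).
\end{equation}
In particular, the curves from $p$ to $q$ stay near $p$, so the extension of $f$ plays no role. Also, if the diamond has positive volume, then $a=x(q)$ and $b=v(q)$ are positive.

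Divide $(x,z,v)$ by $(a,ab,b)$. This divides the volume by $(ab)^2$ and $\tau$ by $(ab)^{1/2}$, so it preserves $\vol(J)/\tau^4$. We obtain a \emph{normalized diamond} with parameters $(\kappa,\omega)$: its vertices are $(0,0,0)$ and $(1,\omega,1)$, we have $f(x,0,0)=0$, and $f$ is $\kappa$-Lipschitz in $(z,v)$ with $\kappa=O(a)$. For $0<\omega<1$, let $J^\omega$ be the flat normalized diamond and $K(\omega)$ its ratio $\vol/\tau^4$. Then $K=\sup_\omega K(\omega)$.

\begin{lemma}\label{lem:limit}
Let $J_i$ be normalized diamonds of positive volume, with time separations $\tau_i$ and parameters $\kappa_i\to0$ and $\omega_i\to\omega$. Then $\omega\in[0,1]$, and the following hold.
\begin{enumerate}
\item[\normalfont(i)] If $0<\omega<1$, then $\vol(J_i)$ and $\tau_i$ converge to their values for $J^\omega$, and every compact subset of the interior of $J^\omega$ eventually lies in $J_i$.
\item[\normalfont(ii)] If $\omega\in\{0,1\}$, then $\vol(J_i)/\tau_i^4\to0$.
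\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gronwall}, each curve between the vertices of $J_i$ is within $O(\kappa_i)$ of the flat curve with the same $\sigma$. This shows that $\omega\in[0,1]$ and that the $J_i$ are bounded with all limit points in the flat diamond. It also shows that $\limsup\tau_i$ is at most the flat time separation, since the latter is continuous.

(i) Two chronologically related points of the flat model are joined by a maximizer whose $\sigma$ has a smooth positive density. Adding an affine function to this density moves the flat endpoint by an invertible linear map of the two coefficients. The perturbed endpoint map differs from the flat one by $O(\kappa_i)$. By Brouwer's theorem, an affine correction of size $o(1)$ gives a causal curve of the perturbed system between any endpoints that are $o(1)$-close to the given ones. Its length converges to the flat one. This proves the lower bound on $\tau_i$ and the statement on compact subsets. The convergence of volumes follows, since the boundary of $J^\omega$ has measure zero.

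(ii) Suppose that $\omega_i\to0$. By \eqref{eq:gronwall}, $v\asymp M$ and $M$ is non-decreasing. So on $J_i$ we have $0\leq z\leq\omega_i$ and $0\leq v\leq C\min\{1,\omega_i/(1-x)\}$. Hence
\[
\vol(J_i)\leq C\omega_i^2\log(1/\omega_i).
\]
Now let $\sigma$ have density $\lambda(1-x)^{-2}$ on $[0,1-\omega_i]$ and zero elsewhere. Then $z(1)\asymp\int(1-x)\,d\sigma=\lambda\log(1/\omega_i)$. By continuity, $z(1)=\omega_i$ for some $\lambda\asymp\omega_i/\log(1/\omega_i)$. For this value, $v(1)\leq C\lambda/\omega_i<1$, so adding an atom at $x=1$ brings the curve to the upper vertex. Therefore
\[
\tau_i^2\geq\lambda\log^2(1/\omega_i)\geq c\,\omega_i\log(1/\omega_i),
\]
and $\vol(J_i)/\tau_i^4\leq C/\log(1/\omega_i)\to0$.

If $\omega_i\to1$, apply $(x,z,v)\mapsto(1-x,z,-v)$ and reverse the direction of the curves. This preserves the form of \eqref{eq:ode} and exchanges the vertices. Normalizing again, we get the parameters $O(\kappa_i)$ and $1-\omega_i+O(\kappa_i)$, which is the previous case.
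\end{proof}

\subsection{The Hausdorff measure}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}(i)]
Let $K'>K$. By Lemma~\ref{lem:limit} and a subsequence argument, all sufficiently small diamonds meeting a given compact set satisfy $\vol(J)\leq K'\tau^4$. It follows that $\Hau^4_\tau\geq\vol/K$.

For the converse, we work in a relatively compact chart. Let $J^\omega_r(p)$ be the diamond with lower vertex $p$, with $a=b=r$ and with parameter $\omega\in(0,1)$. It contains $p$ and has diameter at most $Cr$. By Lemma~\ref{lem:limit}(i), its volume is comparable to $r^4$, and its ratio $\vol/\tau^4$ tends to $K(\omega)$ as $r\to0$, uniformly in $p$.

We first show that $\Hau^4_\tau$ vanishes on $\vol$-null sets. The point $(\frac12,\frac18,\frac12)$ is interior to $J^{1/2}$. Given $p'$ and a small $r$, choose $p$ so that $p'$ has these normalized coordinates for $J^{1/2}_r(p)$. In normalized coordinates the fields $rX$ and $rY$ are bounded near this point. So Lemma~\ref{lem:limit}(i) gives $B(p',cr)\subseteq J^{1/2}_r(p)$. Hence $\Hau^4_\tau$ is at most a constant times the four-dimensional Hausdorff measure of $\dis$. The latter vanishes on $\vol$-null sets, because $\vol(B(p,r))\asymp r^4$.

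Now let $O$ be open, $0<K''<K$ and $\delta>0$, and choose $\omega$ with $K(\omega)>K''$. The compact set $J^\omega_r(p)$ fills a fixed fraction of the ball $B(p,Cr)$, and $\vol$ is locally doubling. By Vitali's covering theorem, $O$ is covered up to a null set by disjoint diamonds of this form, contained in $O$, with diameter at most $\delta$ and $\tau^4\leq\vol(J)/K''$. Thus $\Hau^4_{\tau,\delta}(O)\leq\vol(O)/K''$. Letting $\delta\to0$ and $K''\to K$, and using outer regularity, we get $\Hau^4_\tau\leq\vol/K$.

Finally, $\tau$ tends to zero on shrinking diamonds. Since $\Hau^4_\tau$ is positive and locally finite, $\Hau^s_\tau(M)$ is infinite for $s<4$ and zero for $s>4$.
\end{proof}

\appendix
\section{Quadratic forms}

The first lemma counts approximate solutions of one quadratic equation. It is the source of the exponents in Theorem~\ref{thm:examples}(ii) and (iii).

\begin{lemma}\label{lem:shell}
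Let $R$ be a bounded quadratic form on a real Hilbert space, definite on a subspace $\Nn$ of finite dimension $j\geq1$, and let $B>0$. There is $C>0$ such that, for $\|w_*\|\leq B$ and $0<\eta\leq B$, the set
\[
\{w:\ \|w\|\leq B,\ \dist(w-w_*,\Nn)\leq B\eta,\ |R(w)-R(w_*)|\leq B\eta\}
\]
is covered by $C\eta^{\min\{1,j/2\}-j}$ balls of radius $C\eta$.
\end{lemma}

\begin{proof}
Each such $w$ is within $B\eta$ of a point $w_*+\kappa$, where $\kappa\in\Nn$ is bounded and $|R(w_*+\kappa)-R(w_*)|\leq C\eta$. Take a maximal $\eta$-separated family of these $\kappa$. The balls of radius $\eta/2$ around them in $\Nn$ are disjoint, and their points satisfy the same inequality with a larger constant. Completing the square in the norm $|R|^{1/2}$ on $\Nn$, these balls lie in a shell $\{\,\bigl||\kappa-\kappa_0|^2-r^2\bigr|\leq C\eta\}$ with $r$ bounded. The volume of this shell is at most $C\eta^{1/2}$ if $j=1$, and at most $C\eta$ if $j\geq2$.
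\end{proof}

The remaining two lemmas use the notation of Section~\ref{sec:heis}.

\begin{lemma}\label{lem:fourier}
The forms $P_{\pm\theta_*}$ are non-negative on $H^1_0$, their kernels $\Nn_\pm$ have real dimension $2\ell$, and \eqref{eq:gap} holds. Each non-zero element of $\Nn_\pm$ runs once around a circle and vanishes only at $x=0$ and $x=1$.
\end{lemma}

\begin{proof}
Let $\theta=\pm\theta_*$ and $\beta=\max_j\beta_j$. We have $P_\theta(v)=\int\rho_\theta|v'|^2\,dx-\theta\,\Omega_1(v)$. Change variable by $ds=dx/\rho_\theta$. Then $s$ ranges over $[0,S]$, where
\[
\theta S=\log\frac{2+\theta}{2-\theta}=\pm\frac{2\pi}{\beta}.
\]
Expanding $v_j=\sum_{p\in\mathbb Z}\hat v_{j,p}\,e^{2\pi ips/S}$, we obtain
\[
P_{\pm\theta_*}(v)=\frac{4\pi^2}{S}\sum_{j}\sum_{p\neq0}p\Bigl(p\mp\frac{\beta_j}{\beta}\Bigr)|\hat v_{j,p}|^2.
\]
The factor $p(p\mp\beta_j/\beta)$ vanishes if $p=\pm1$ and $\beta_j=\beta$, and is at least $cp^2$ otherwise. The coefficients with $p=0$ are determined by $v(0)=0$. So $\Nn_\pm$ consists of the functions $\kappa(e^{\pm2\pi is/S}-1)$, where $\kappa\in\C^{m-1}$ is supported on the $\ell$ indices with $\beta_j=\beta$. This also proves \eqref{eq:gap} for $\theta=\pm\theta_*$. For intermediate values, $P_\theta$ is a convex combination of $\En$ and $P_{\pm\theta_*}$.
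\end{proof}

The last lemma is a version of the optimality condition for one quadratic constraint, familiar from trust region problems \cite{Mor93}.

\begin{lemma}\label{lem:multiplier}
For all $w_1\in\C^{m-1}$ and $r_1\in\R$, there are $\theta\in[-\theta_*,\theta_*]$ and a critical point $w_*$ of $P_\theta$ on $\{w\in H^1:w(0)=0,\ w(1)=w_1\}$ with $R(w_*)=r_1$.
\end{lemma}

\begin{proof}
For $|\theta|<\theta_*$, the form $P_\theta$ is coercive on $H^1_0$. So it has a unique minimizer $w_\theta$ with the given boundary values, and $w_\theta$ depends continuously on $\theta$. If $R(w_\theta)=r_1$ for some $\theta$, we are done. Otherwise $R(w_\theta)-r_1$ has constant sign. We assume that it is positive; the other case is symmetric, with $-\theta_*$ in place of $\theta_*$.

For $0\leq\theta<\theta_*$, we have $\En(w_\theta)\leq P_\theta(w_0)-\theta r_1\leq C$. Along a sequence $\theta\uparrow\theta_*$, the functions $w_\theta$ converge weakly to a critical point $\bar w$ of $P_{\theta_*}$. Expanding each form around its critical point gives
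\[
P_\theta(w_\theta-\bar w)+P_{\theta_*}(w_\theta-\bar w)=(\theta_*-\theta)\bigl(R(w_\theta)-R(\bar w)\bigr)\longrightarrow0.
\]
By \eqref{eq:gap} and the finite dimension of $\Nn_+$, the convergence is strong, so $R(\bar w)\geq r_1$. Every point of $\bar w+\Nn_+$ is critical for $P_{\theta_*}$, and $R$ is negative definite on $\Nn_+$. By the intermediate value theorem, one of these points has $R=r_1$.
\end{proof}

\begin{thebibliography}{BKW25}\small
\bibitem[Agr09]{Agr09} A. Agrachev, Any sub-Riemannian metric has points of smoothness, \emph{Dokl. Math.} 79 (2009).
\bibitem[ABB12]{ABB12} A. Agrachev, D. Barilari and U. Boscain, On the Hausdorff volume in sub-Riemannian geometry, \emph{Calc. Var. Partial Differential Equations} 43 (2012).
\bibitem[ABB20]{ABB20} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.
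\bibitem[ABR18]{ABR18} A. Agrachev, D. Barilari and L. Rizzi, Curvature: a variational approach, \emph{Mem. Amer. Math. Soc.} 256 (2018).
\bibitem[BBN12]{BBN12} D. Barilari, U. Boscain and R. W. Neel, Small-time heat kernel asymptotics at the sub-Riemannian cut locus, \emph{J. Differential Geom.} 92 (2012).
\bibitem[Bel96]{Bel96} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in \emph{Sub-Riemannian Geometry}, Progr. Math. 144, Birkh\"auser, 1996.
\bibitem[BKW25]{BKW25} S. Borza, W. Klingenberg and P. Wood, Optimal transport on the sub-Lorentzian Heisenberg group, arXiv:2504.03062.
\bibitem[BRZ25]{BRZ25} S. Borza, C. Rigoni and O. Zoghlami, Hausdorff dimension and failure of synthetic curvature bounds in the sub-Lorentzian Heisenberg group, arXiv preprint, September 2025.
\bibitem[Gro02]{Gro02} M. Grochowski, Geodesics in the sub-Lorentzian geometry, \emph{Bull. Polish Acad. Sci. Math.} 50 (2002).
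\bibitem[Gro06]{Gro06} M. Grochowski, Reachable sets for the Heisenberg sub-Lorentzian structure on $\R^3$. An estimate for the distance function, \emph{J. Dyn. Control Syst.} 12 (2006).
\bibitem[GV11]{GV11} E. Grong and A. Vasil'ev, Sub-Riemannian and sub-Lorentzian geometry on $\mathrm{SU}(1,1)$ and on its universal cover, \emph{J. Geom. Mech.} 3 (2011).
\bibitem[Kre74]{Kre74} A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, \emph{SIAM J. Control} 12 (1974).
\bibitem[KS18]{KS18} M. Kunzinger and C. S\"amann, Lorentzian length spaces, \emph{Ann. Global Anal. Geom.} 54 (2018).
\bibitem[MS22]{MS22} R. J. McCann and C. S\"amann, A Lorentzian analog for Hausdorff dimension and measure, \emph{Pure Appl. Anal.} 4 (2022).
\bibitem[Mit85]{Mit85} J. Mitchell, On Carnot--Carath\'eodory metrics, \emph{J. Differential Geom.} 21 (1985).
\bibitem[Mor93]{Mor93} J. J. Mor\'e, Generalizations of the trust region problem, \emph{Optim. Methods Softw.} 2 (1993).
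\bibitem[Rog57]{Rog57} C. A. Rogers, A note on coverings, \emph{Mathematika} 4 (1957).
\bibitem[Sac24]{Sac24} Yu. L. Sachkov, Flat sub-Lorentzian structures on Martinet distribution, arXiv:2407.04341.
\bibitem[SS23]{SS23} Yu. L. Sachkov and E. F. Sachkova, Sub-Lorentzian distance and spheres on the Heisenberg group, \emph{J. Dyn. Control Syst.} 29 (2023).
\end{thebibliography}

\end{document}
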